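\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[top=30mm,bottom=35mm,left=30mm,right=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zq}{\mathcal{Z}_q}
\newcommand{\SZ}{\mathrm{SZ}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\reg}{reg}

\title{Spanning the multiple $q$-zeta values by small and large entries}
\author{Claude}
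\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hirose, Maesaka and Watanabe showed that the space $\Zq$ of multiple $q$-zeta values is spanned by the Schlesinger--Zudilin values that avoid the entry $0$.
We prove that any finite set of entries greater than $3$ can be avoided at the same time: for every $a$, the values with entries in $\{1,2,3\}\cup\Z_{\ge a}$ span $\Zq$.
Their equality is the case $a=4$, and the $123$-conjecture of Bachmann and K\"uhn corresponds to $a=\infty$.
We also show that a single positive entry $k$ can be avoided along with $0$ exactly when $k\ge3$.
We first obtain a reduction modulo products from a recurrence for truncated sums, and then treat the products by means of quasimodular forms.
\end{abstract}

\maketitle

\section{Introduction}

This paper shows that the space of multiple $q$-zeta values is spanned by families much thinner than the one found by Hirose, Maesaka and Watanabe \cite{HMW}.

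For $k_1,\dots,k_r\in\Z_{\ge0}$ with $k_r\ge1$, the Schlesinger--Zudilin (SZ) value is
\[
\zeta_q^{\SZ}(k_1,\dots,k_r):=\sum_{0<m_1<\cdots<m_r}\ \prod_{j=1}^r\frac{q^{m_jk_j}}{(1-q^{m_j})^{k_j}}\in\Q[[q]],
\]
and the empty index has the value $1$. Given $K\subset\Z_{\ge0}$, write $\Zq(K)$ for the $\Q$-span of the SZ values all of whose entries lie in $K$. The spaces $\Zq$ and $\Zq^\circ$ of \cite{BK,HMW} are $\Zq(\Z_{\ge0})$ and $\Zq(\Z_{\ge1})$. Bachmann \cite[Conjecture~4.3]{Bac} predicted that
\begin{equation}\label{eq:HMW}
\Zq=\Zq(\Z_{\ge1}).
\end{equation}
This was proved in \cite{HMW} by a recursion with integer coefficients, together with a parallel equality $\mathcal Z_{q,1}=\mathcal Z_{q,1}^\circ$ for the Bradley--Zhao model. Van Ittersum \cite{vI} then solved the recursion in closed form and bounded the depth of its output. In both works the spanning family for $\Zq$ uses every positive entry.

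Far fewer entries are expected to suffice. In analogy with Hoffman's spanning set for multiple zeta values, established by Brown \cite{Bro}, Bachmann and K\"uhn \cite{BK} conjectured that $\Zq$ is spanned by their $123$-brackets, that is,
\begin{equation}\label{eq:123}
\Zq\overset{?}{=}\Zq(\{1,2,3\}).
\end{equation}
To our knowledge, no proper subset of $\Z_{\ge1}$ was known to be sufficient. Our main result passes from \eqref{eq:HMW} towards \eqref{eq:123} by any finite number of steps. Let $\Delta=q\prod_{m\ge1}(1-q^m)^{24}$.

\begin{theorem}\label{thm:main}
Let $a\ge2$ be an integer.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\Zq=\Zq(\{1,2,3\}\cup\Z_{\ge a})$.
\item If $a\le5$, then $\Zq=\Zq(\{1,2\}\cup\Z_{\ge a})$.
\item There is an integer $N\ge0$, depending only on $a$, such that $\Delta^N\Zq\subset\Zq(\{1\}\cup\Z_{\ge a})$.
\end{enumerate}
\end{theorem}

Part (i) with $a=4$ is \eqref{eq:HMW}. The entries $1$ and $2$ in (i) and (ii) are indispensable, as the following consequence shows.

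\begin{corollary}\label{cor:main}
For $k\ge1$, the equality $\Zq=\Zq(\Z_{\ge1}\setminus\{k\})$ holds if and only if $k\ge3$. Moreover, $\Zq=\Zq(K)$ for some set $K\subset\Z_{\ge1}$ of lower density zero.
\end{corollary}

Theorem~\ref{thm:main} rests on a statement modulo products, in which $1$ is the only small entry. Let $L_r$ be the span of the SZ values with at most $r$ entries, zeros being counted as entries. Let $W_r$ be the span of those with exactly $r$ entries, all in $\{1\}\cup\Z_{\ge a}$.

\begin{theorem}\label{thm:products}
For $a\ge2$ and $r\ge2$, we have
\[
L_r=W_r+\sum_{0<i<r}L_iL_{r-i}.
\]
\end{theorem}

Note that the sum of products contains $L_{r-1}$, because $1\in L_1$.

The argument runs as follows. We collect sums truncated at $N$, with poles at both ends of the range, into a noncommutative product, and derive a recurrence in $N$ for it. A linear form contradicting Theorem~\ref{thm:products} gives linear forms on polynomial rings, and each of these has a support in affine space. The recurrence allows us to lower a certain sum of coordinates on these supports, and a minimal choice yields a contradiction. Theorem~\ref{thm:products} leaves only quasimodular factors to be removed. They are generated, over a ring with large entries only, by products of three series with entries in $\{1\}\cup\Z_{\ge a}$. The number three comes from Gauss's theorem on sums of triangular numbers.

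\begin{remark}
Truncated sums with poles at both ends, and the idea of studying their difference in $N$, come from \cite{MSW,HMSW,HMW}. Section~\ref{sec:generating} extends the construction of \cite{HMW} by allowing poles of any order at the upper end. Lemma~\ref{lem:drop} is a form of their reduction modulo products. We obtain the recurrence by refactoring a product, as is done for isomonodromy transformations of difference equations \cite{Bor}. The series $A_i$ of Section~\ref{sec:quasimodular} are variants of MacMahon's sums, whose quasimodularity is due to Andrews and Rose \cite{AR}. We do not use \eqref{eq:HMW} in the proof.
\end{remark}

\begin{remark}
Conjecture \eqref{eq:123} remains open, and we do not know whether (ii) holds for $a\ge6$. In contrast with \cite{HMW,vI}, our coefficients are rational and not explicit, and the expressions may raise the weight. We prove no analogue for $\mathcal Z_{q,1}$.
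\end{remark}

\section{Preliminaries}

From now on we fix $a\ge2$ and put
\[
S:=\{1,\dots,a-1\},\qquad P(n):=\prod_{s\in S}(n-s),\qquad [r]:=\{1,\dots,r\}.
\]

\subsection{Nested sums and their regularization}

Let $x=x(t):=t/(1-t)$ and $R:=\Q[x]$. For $h_1,\dots,h_r\in R$ with $h_r\in xR$, put
\[
Z(h_1,\dots,h_r):=\sum_{0<m_1<\cdots<m_r}h_1(q^{m_1})\cdots h_r(q^{m_r}),
\]
so that $\zeta_q^{\SZ}(k_1,\dots,k_r)=Z(x^{k_1},\dots,x^{k_r})$. For $k\ge1$ we have $x^k=\sum_{n\ge1}\binom{n-1}{k-1}t^n$. Hence
\[
p\longmapsto\hat p:=\sum_{n\ge1}p(n)t^n
\]
is a linear isomorphism $\Q[n]\to xR$. It sends $1$ to $x$ and the ideal $(P)$ onto $x^aR$.

A product of two nested sums is the sum over all shuffles of their arguments, plus shorter nested sums in which some pairs of arguments have been multiplied. Therefore
\begin{equation}\label{eq:stuffle}
L_rL_s\subset L_{r+s},\qquad W_rW_s\subset W_{r+s}+L_{r+s-1},
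\end{equation}
where $L_{-1}:=0$, and
\begin{equation}\label{eq:module}
\Zq(\Z_{\ge a})\cdot\Zq(K)\subset\Zq(K)\qquad\text{if }\Z_{\ge a}\subset K\subset\Z_{\ge1}.
\end{equation}

We call a sequence $(s_N)_{N\ge1}$ in $\Q[[q]]$ \emph{regular} if there is a polynomial $\pi$ with coefficients in $\Q[[q]]$ such that $s_N-\pi(N)\to0$ in the $q$-adic topology. Such a $\pi$ is unique, and we put $\reg s_N:=\pi(0)$. For $I\subset[r]$ and a polynomial $p$ in the variables $n_i$ $(i\in I)$, let
\[
Z_N(I;p):=\sum_{0<m_1<\cdots<m_r<N}\ \sum_{n_i\ge1\ (i\in I)}p(n)\,q^{\sum_{i\in I}m_in_i}.
\]
These sums span the nested sums with $r$ arguments in $R$, truncated at $N$. We number the variables $n_i$ in increasing order of $i$ when we compare different sets $I$.

\begin{lemma}\label{lem:length}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For polynomials $\varphi$ and $p$ in $h$ variables, the series
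\[
\sum_{0<m_1<\cdots<m_h}\ \sum_{n_1,\dots,n_h\ge1}\varphi(m)p(n)\,q^{m_1n_1+\cdots+m_hn_h}
\]
lies in $L_{h+\deg\varphi}$.
\item The sequence $Z_N(I;p)$ is regular, and $\reg Z_N(I;p)\in L_r$. Modulo $L_{r-1}$, this element is a linear combination, with coefficients independent of $p$, of the $\reg Z_N(I';p)$ with $|I'|=|I|$ and $r\in I'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=|I|$. Sum over the $m_i$ with $i\notin I$, and rename the others $m_1,\dots,m_h$. With $m_0=0$, this produces the factor
\[
\binom{N-1-m_h}{l_{h+1}}\prod_{j=1}^h\binom{m_j-m_{j-1}-1}{l_j},
\]
where $l_1,\dots,l_{h+1}$ are the sizes of the gaps of $I$ in $[r]$. If $r\in I$, then $l_{h+1}=0$ and the limit is a combination of SZ values with $r$ entries. The products $\prod_{j\le h}\binom{m_j-m_{j-1}-1}{l_j}$ with $\sum_{j\le h}l_j\le e$ form a basis of the polynomials of degree at most $e$. This proves (i).

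In general, dropping the condition $m_h<N$ changes the sum by $O(q^N)$ and gives a polynomial in $N$. Its constant term is a series as in (i), with $\varphi$ independent of $p$ and $\deg\varphi\le r-h$. Expanding $\varphi$ in the above basis gives (ii).
\end{proof}

\subsection{Supports of linear forms}

Let $\lambda$ be a linear form on $\C[n_1,\dots,n_h]$, and let $J(\lambda)$ be the largest ideal contained in its kernel. The \emph{support} $\supp\lambda\subset\C^h$ is the zero set of $J(\lambda)$. By the Nullstellensatz, it is empty only if $\lambda=0$. For a linear map $\ell\colon\C^h\to\C^{h'}$, put $(\ell_*\lambda)(p):=\lambda(p\circ\ell)$. If $\ell$ is invertible, then $\supp\ell_*\lambda=\ell(\supp\lambda)$. A \emph{$d$-component} of $\lambda$ means an irreducible component of $\supp\lambda$ of dimension $d$.

\begin{lemma}\label{lem:support}
Suppose that $\lambda=\sum_jc_j(\ell_j)_*\lambda_j$ is a finite sum and that $\dim\supp\lambda_j\le d$ for all $j$. Then $\dim\supp\lambda\le d$. Every $d$-component of $\lambda$ is the Zariski closure of $\ell_j(C)$ for some $j$ and some $d$-component $C$ of $\lambda_j$.
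\end{lemma}

\begin{proof}
The ideal $J(\lambda)$ contains the intersection of the ideals $\{p\mid p\circ\ell_j\in J(\lambda_j)\}$. The zero set of this intersection is the union of the closures of the sets $\ell_j(\supp\lambda_j)$. Both assertions follow by comparing dimensions.
\end{proof}

\subsection{Eisenstein series}

For an odd polynomial $p$, write $E[p]:=Z(\hat p)$. Then $E[n^{k-1}]=-\frac{B_k}{2k}(E_k-1)$, where $E_k$ is the Eisenstein series of even weight $k$ with constant term $1$. The $E[p]$ generate the ring $\cQ:=\Q[E_2,E_4,E_6]$ of quasimodular forms. We use the following classical facts; see for instance \cite{Zag}. The series $E_2,E_4,E_6$ are algebraically independent. For $k\ge4$, the series $E_k$ is a polynomial of weight $k$ in $E_4$ and $E_6$, and $1728\Delta=E_4^3-E_6^2$. Put
\begin{equation}\label{eq:z}
\fz(X)=\fz(X;q):=\frac12\coth\frac X2-2\sum_{n\ge1}\frac{q^n}{1-q^n}\sinh(nX)
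=\frac1X+\sum_{k\ge2\text{ even}}\frac{B_k}{k!}E_kX^{k-1}.
\end{equation}
This is the logarithmic derivative of the odd Jacobi theta function, and $\wp:=E_2/12-\fz'$ is the Weierstrass function. The heat equation and the Weierstrass equation give
\begin{equation}\label{eq:ode}
q\frac{\partial\fz}{\partial q}=\fz\fz'+\frac12\fz'',\qquad \wp''=6\wp^2-\frac{E_4}{24}.
\end{equation}
For every homomorphism $\chi\colon\cQ\to\C$, the series $\chi(\wp)$ is the Weierstrass function of a discrete subgroup of $\C$, of rank $0$, $1$ or $2$. In particular $\chi(\fz)$ is meromorphic, and its poles form that subgroup.

\begin{lemma}\label{lem:parity}
If $r\ge2$, $k\ge0$ and $k\equiv r\pmod2$, then $\sum_{m,n\ge1}m^{r-1}n^kq^{mn}\in L_1L_{r-1}$.
\end{lemma}

\begin{proof}
If $k\le r-2$, exchange $m$ and $n$. By Lemma~\ref{lem:length}, the series then lies in $L_{k+1}\subset L_{r-1}$. If $k\ge r$, the series is $(q\,d/dq)^{r-1}E[n^{k-r+1}]$. By the first equation of \eqref{eq:ode}, the derivative of each $E[p]$ is a polynomial of degree at most $2$ in such series. Our series is therefore a polynomial of degree at most $r$ in elements of $L_1$.
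\end{proof}

\section{Proof of the main theorem}

\subsection{Generating functions}\label{sec:generating}

Let $\cA$ be the ring of noncommutative power series over $\Q$ in the letters $b$, $\mathsf f_k$, $\mathsf g_k$ $(k\ge1)$. We give $b$ weight $1$, and $\mathsf f_k$ and $\mathsf g_k$ weight $k$. We extend the scalars of $\cA$ coefficientwise when needed, and write $\langle w,\Psi\rangle$ for the coefficient of a word $w$ in $\Psi$. Put
\begin{align*}
f(t)&:=\sum_{k\ge1}\mathsf f_k\,x(t)^k=\sum_{n\ge1}f_nt^n, & f_n&:=\sum_{k\ge1}\binom{n-1}{k-1}\mathsf f_k,\\
g(u)&:=\sum_{k\ge1}\mathsf g_k\,x(u)^k=\sum_{n\ge1}g_nu^n, & g_n&:=\sum_{k\ge1}\binom{n-1}{k-1}\mathsf g_k.
\end{align*}
With $F:=1+f$, $G:=1+g$ and $B:=1+b$, our generating function is
\[
\Psi_N:=\prod_{m=1}^{N-1}G(q^{N-m})\,B\,F(q^m),
\]
where $m$ increases from left to right. Call a word \emph{mixed} if it contains some $\mathsf f_k$ and some $\mathsf g_l$.

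\begin{lemma}\label{lem:mixed}
If $w$ is a mixed word with $r$ letters, then $\langle w,\Psi_N\rangle$ is regular and
\[
\reg\langle w,\Psi_N\rangle\in\sum_{0<i<r}L_iL_{r-i}.
\]
\end{lemma}

\begin{proof}
Suppose first that some $\mathsf g$ precedes some $\mathsf f$ in $w$. They come from factors with indices $m\le m'$, so every summand is divisible by $q^{N-m+m'}$. Hence the sequence tends to $0$.

Otherwise $w=w_1b^lw_2$, where $w_1$ ends with an $\mathsf f$ and contains no $\mathsf g$, while $w_2$ begins with a $\mathsf g$ and contains no $\mathsf f$. Let the last letter of $w_1$ come from the factor with index $m$, and the first letter of $w_2$ from the factor with index $N-m'$. Then
\[
\langle w,\Psi_N\rangle=\sum_{m+m'<N}\binom{N-1-m-m'}{l}s_1(m)s_2(m'),
\]
where the contribution $s_j(m)=O(q^m)$ of $w_j$ does not depend on $N$. Summing over the positions of the letters $b$ in $w_j$ gives a polynomial factor whose degree is their number. By Lemma~\ref{lem:length}(i), we get $\sum_mm^is_j(m)\in L_{|w_j|+i}$, where $|w_j|$ is the number of letters of $w_j$. Dropping the condition $m+m'<N$ changes the displayed sum by $O(q^N)$. Now put $N=0$ and expand the binomial coefficient, which has degree $l$ in $(m,m')$.
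\end{proof}

Define operators $\partial$ and $\sigma_n$ $(n\ge1)$ on $\cA$ by
\[
\partial\Psi:=\Psi b+\delta\Psi,\qquad \sigma_n\Psi:=g_n\Psi+\Psi f_n+\delta_n\Psi,
\]
where $\delta$ and $\delta_n$ are the continuous derivations given by
\begin{equation}\label{eq:rules}
\begin{aligned}
\delta f_m&=0,&\quad \delta b&=0,&\quad \delta g_m&=[b,g_m],\\
\delta_nf_m&=[f_{m+n},g_n],& \delta_nb&=[f_n,g_n],& \delta_ng_m&=[f_n,g_{m+n}].
\end{aligned}
\end{equation}
The matrix coefficients of $\sigma_n$ in the basis of words are polynomials in $n$.

\begin{proposition}\label{prop:recurrence}
There are operators $\Theta_j(z)$ $(j\ge1)$, with matrix coefficients in $\Q[x(z)]$, such that
\[
\Psi_{N+1}=\Bigl(1+\sum_{j\ge1}\Theta_j(q^N)\Bigr)\Psi_N\qquad(N\ge1).
\]
The operator $\Theta_j$ raises the number of letters by $j$ and does not lower the weight, and
\[
\Theta_1(z)=\partial+\sum_{n\ge1}\sigma_nz^n.
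\]
\end{proposition}

\begin{proof}
Put $z=tu$, and let $\cK\subset\Q[[t,u]]$ be the ring generated by $x(t)$, $x(u)$ and $x(z)$. We have
\begin{equation}\label{eq:partial}
x(t)x(u)=x(z)\bigl(1+x(t)+x(u)\bigr).
\end{equation}
Hence $\cK=\cK_u\oplus\cK_0\oplus\cK_t$, where $\cK_0=\Q[x(z)]$, and $\cK_u$ and $\cK_t$ are the free $\cK_0$-modules on the positive powers of $x(u)$ and $x(t)$. The three summands involve only the monomials $t^iu^j$ with $i<j$, $i=j$ and $i>j$, respectively. Solving weight by weight, we find a unique factorization
\begin{equation}\label{eq:refactor}
B\,F(t)\,G(u)=G'(u)\,B'\,F'(t)
\end{equation}
in which $G'-1$, $B'-1$ and $F'-1$ have weight at least $1$ and have coefficients in $\cK_u$, $\cK_0$ and $\cK_t$, respectively.

By \eqref{eq:partial} and induction, the parts of weight $k$ have degree at most $k$ in $x(t)$ and $x(u)$. So the substitution $(G,B,F)\mapsto(G',B',F')$ defines a $\cK_0$-algebra endomorphism $\alpha_z$ which does not lower the weight. We regroup the factors of $\Psi_{N+1}$ and apply \eqref{eq:refactor} with $t=q^m$ and $u=q^{N-m}$. This gives
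\begin{align*}
\Psi_{N+1}&=G(q^N)\Bigl(\prod_{m=1}^{N-1}B\,F(q^m)\,G(q^{N-m})\Bigr)B\,F(q^N)\\
&=G(q^N)\,\alpha_{q^N}(\Psi_N)\,B\,F(q^N).
\end{align*}

Finally, compare the words with at most two letters in \eqref{eq:refactor}. The one-letter parts of $G',B',F'$ are $g,b,f$. The sum of their two-letter parts is $[b,g(u)]+[f(t),g(u)]$, and
\[
[f(t),g(u)]=\sum_{n\ge1}z^n\Bigl(\sum_{m\ge1}[f_n,g_{m+n}]u^m+[f_n,g_n]+\sum_{m\ge1}[f_{m+n},g_n]t^m\Bigr).
\]
Thus the part of $\alpha_z$ that adds one letter is the derivation $\delta+\sum_n\delta_nz^n$. The formula for $\Theta_1$ follows.
\end{proof}

For the rest of this subsection and the next, let $r\ge2$, and let $\xi$ be a linear form on $L_r$ that vanishes on $\sum_{0<i<r}L_iL_{r-i}$. For $I\subset[r]$, put
\[
\xi_I(p):=\xi\bigl(\reg Z_N(I;p)\bigr),
\]
and extend $\xi_I$ to a linear form on $\C[n_i\mid i\in I]$. Note that $\xi_\emptyset=0$. Let
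\[
\Omega_I:=O_r\cdots O_2O_1(1),\qquad O_i:=\begin{cases}\sigma_{n_i}&(i\in I),\\ \partial&(i\notin I).\end{cases}
\]
The coefficients of $\Omega_I$ are polynomials in the $n_i$, so we may apply $\xi_I$ to each of them.

\begin{corollary}\label{cor:relation}
No mixed word occurs in $\Xi:=\sum_{I\subset[r]}\xi_I(\Omega_I)$.
\end{corollary}

\begin{proof}
Only words with $r$ letters occur in $\Xi$. Let $w$ be such a word, and iterate Proposition~\ref{prop:recurrence} from $\Psi_1=1$. There are finitely many words of bounded weight, so $\langle w,\Psi_N\rangle$ is a finite combination of truncated nested sums with at most $r$ arguments in $R$. Those with $r$ arguments use $\Theta_1$ at every step, and they add up to $\sum_IZ_N(I;\langle w,\Omega_I\rangle)$. The regularized values of the others lie in $L_{r-1}$. Hence
\[
\langle w,\Xi\rangle=\xi\bigl(\reg\langle w,\Psi_N\rangle\bigr),
\]
and this vanishes for mixed $w$ by Lemma~\ref{lem:mixed}.
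\end{proof}

We need this relation in a combinatorial form. Expand $\Omega_I$ by \eqref{eq:rules} as a signed sum of \emph{terms}. A term $M$ records one choice at each of the $r$ steps: either a multiplication, or a symbol to which the derivation is applied together with one half of the commutator. Its value is a product of $r$ symbols $b$, $f_\ell$, $g_\ell$, whose subscripts are sums of some of the $n_i$. Erasing the subscripts gives the \emph{shape} of $M$, a word in $b,f,g$. Listing the subscripts gives a linear map $\ell_M$ on $\C^I$.

The coefficients of the words in $M$ are the polynomials $\prod_j\binom{n_j-1}{k_j-1}$ composed with $\ell_M$, and these products span the polynomial ring. Corollary~\ref{cor:relation} therefore says that
\begin{equation}\label{eq:relation}
\sum_{I\subset[r]}\ \sum_{\substack{M\text{ a term of }\Omega_I\\ \text{of shape }U}}\pm(\ell_M)_*\xi_I=0
\end{equation}
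for every shape $U$ that contains both $f$ and $g$.

Let $T(M)\subset I$ be the set of steps in $I$ at which $M$ does not multiply on the left. Write $n_T:=\sum_{i\in T}n_i$. The following properties are read off from \eqref{eq:rules}.
\begin{enumerate}[label=(\alph*)]
\item The subscripts of the symbols $f$ add up to $n_{T(M)}$.
\item There are at most $|T(M)|$ symbols $f$, with equality only if no $\delta_n$ is applied to an $f$.
\item There are at most $r-|I|$ symbols $b$, with equality only if no $\delta_n$ is applied to a $b$.
\end{enumerate}

\begin{remark}
For $r=2$ and $U=gf$, relation \eqref{eq:relation} reads
\[
\xi_{\{1,2\}}\bigl(p(n_1,n_2)+p(n_2,n_1)\bigr)=\xi_{\{1,2\}}\bigl(p(n_1+n_2,n_2)+p(n_2,n_1+n_2)\bigr)+\xi_{\{2\}}\bigl(p(n_2,n_2)\bigr).
\]
This is the leading part of the double shuffle relation in depth two, with its derivative term; compare \cite{Bac}.
\end{remark}

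\subsection{Reduction modulo products}

For $T\subset[r]$, let $\lambda_T$ be the restriction of $\xi_{[r]}$ to $\C[n_i\mid i\in T]$. It is the push-forward of $\xi_{[r]}$ under the projection $\C^r\to\C^T$. In terms of SZ values, it sets the entries outside $T$ equal to $1$.

\begin{lemma}\label{lem:drop}
If $r\in I$, then $\xi_I$ is a finite sum of forms $\pm\ell_*\lambda_T$, where $|T|\ge|I|$ and $\ell\colon\C^T\to\C^I$ is a linear map that preserves the sum of the coordinates.
\end{lemma}

\begin{proof}
Let $\rho$ be the continuous endomorphism of $\cA$ that fixes $b$ and the $\mathsf f_k$, sends $\mathsf g_1$ to $b$, and kills the other $\mathsf g_k$. Thus $\rho(g_n)=b$ for all $n$. Let $U$ be the shape with $f$ at the positions in $I$ and $b$ elsewhere. We compute the part of $\rho(\Xi)$ of shape $U$ in two ways.

By Corollary~\ref{cor:relation}, only the words of $\Xi$ without $\mathsf g$ contribute. A term without $g$ uses right multiplications only. So this part of $\rho(\Xi)$ is given by the linear form $\xi_I$.

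On the other hand, \eqref{eq:rules} gives $\rho(\partial\Psi)=\rho(\Psi)b$ and $\rho\sigma_n=\bar\sigma_n\rho$, where
\[
\bar\sigma_n\Psi=b\Psi+\Psi f_n+\bar\delta_n\Psi,\qquad \bar\delta_nf_m=[f_{m+n},b],\qquad \bar\delta_nb=[f_n,b].
\]
Since $bf_n+[f_n,b]=f_nb$, we have $\bar\sigma_n(\Psi b)=(\bar\sigma_n\Psi)b$. Hence all words of $\rho(\Omega_{I'})$ end with $b$ when $I'\ne[r]$. As $U$ ends with $f$, only the terms $M$ of $\bar\sigma_{n_r}\cdots\bar\sigma_{n_1}(1)$ contribute, paired with $\xi_{[r]}$. The left multiplication in $\bar\sigma_n$ does not depend on $n$, so the subscripts of $M$ involve only the $n_i$ with $i\in T(M)$. They add up to $n_{T(M)}$, and there are at most $|T(M)|$ of them. This is the required expression.
\end{proof}

Now assume that $\xi\ne0$, and let $d\ge0$ be the largest dimension of the supports of the $\xi_I$. A \emph{flag of value $c\in\C$} is a triple $(I,C,T)$, where $C$ is a $d$-component of $\xi_I$, the set $T\subset I$ is nonempty, and $n_T$ is constant on $C$ with value $c$. There are only finitely many flags.

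\begin{lemma}\label{lem:total}
If there is a flag of value $c$, then there is a flag $(I,C,I)$ of value $c$ with $r\in I$.
\end{lemma}

\begin{proof}
Among the flags of value $c$, keep those for which $|T|$ is largest, and among these the ones for which $|I|$ is smallest. Write $I\setminus T=\{i_1<\cdots<i_k\}$, and choose a flag for which $(i_k,\dots,i_1)$ is lexicographically smallest. It suffices to show that $k=0$, since Lemmas~\ref{lem:length}(ii) and~\ref{lem:support} then allow us to arrange $r\in I$.

Suppose that $k\ge1$. Define a term $M$ of $\Omega_I$ as follows. At the steps before $i_1$, multiply on the right. At the steps $i_1,\dots,i_k$, multiply on the left. At every other step, apply the derivation to the most recently created $g$, and put the new symbol on its left. The shape of $M$ is
\[
U=U_k\,g\,U_{k-1}\,g\cdots U_1\,g\,U_0.
\]
Here $U_j$ lists the steps strictly between $i_j$ and $i_{j+1}$, with $f$ for a step in $T$ and $b$ for a step outside $I$; we put $i_0=0$ and $i_{k+1}=r+1$. The symbols $f$ carry the subscripts $n_i$ $(i\in T)$. The $j$th created $g$ carries $n_{i_j}$ plus a sum of some of these. Hence $\ell_M$ is invertible, and $\ell_M(C)$ is a $d$-component of $(\ell_M)_*\xi_I$.

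The shape $U$ contains both $f$ and $g$. By \eqref{eq:relation} and Lemma~\ref{lem:support}, there is another term $M'$ of shape $U$, belonging to some $\Omega_{I'}$, and a $d$-component $C'$ of $\xi_{I'}$, such that $\ell_M(C)$ is the closure of $\ell_{M'}(C')$. Put $T'=T(M')$. By (b) and (c), we have $|T'|\ge|T|$ and $|I'|\le|I|$. By (a), the triple $(I',C',T')$ is a flag of value $c$. Our choice forces $|T'|=|T|$ and $|I'|=|I|$. So $M'$ applies derivations to symbols $g$ only, and it creates its symbols $g$ by left multiplication, at steps $i'_1<\cdots<i'_k$.

Each $g$ in $M'$ is the first symbol at the moment of its creation, so everything on its left is inserted later. For the leftmost $g$ this gives
\[
r-i_k=|U_k|\le r-i'_k.
\]
By the lexicographic choice, $i'_k=i_k$. Then every step after $i_k$ inserts a symbol on the left of this $g$, exactly as in $M$. Consequently the symbols of $U_{k-1}$ are all inserted between the steps $i'_{k-1}$ and $i_k$. The same reasoning gives $i'_{k-1}=i_{k-1}$ and shows that these steps are also as in $M$. We continue down to $i'_1=i_1$. Before that step there is no $g$, so only right multiplications are available. The shape now determines $I'=I$, and $M'=M$. This is a contradiction.
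\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
If the theorem fails, there is a form $\xi\ne0$ as above that also vanishes on $W_r$. Then $\xi_{[r]}$ kills every product $p_1(n_1)\cdots p_r(n_r)$ with $p_i\in\C+(P)$. So $\lambda_T$ kills the ideal generated by $\prod_{i\in T}P(n_i)$, for every $T$. We obtain the following property.
\begin{equation}\label{eq:small}
\parbox{0.82\textwidth}{On each irreducible component of $\supp\lambda_T$, some coordinate $n_j$ with $j\in T$ is constant, with value in $S$.}
\end{equation}

By Lemmas~\ref{lem:length}(ii), \ref{lem:drop} and~\ref{lem:support}, the form $\xi_{[r]}$ has a $d$-component. Applying \eqref{eq:small} with $T=[r]$, we see that flags exist. Choose a value $c$ of a flag with smallest real part, and take $(I,C,I)$ as in Lemma~\ref{lem:total}.

By Lemmas~\ref{lem:drop} and~\ref{lem:support}, there are a set $T$ with $|T|\ge|I|$ and a $d$-component $C_1$ of $\lambda_T$ on which $n_T=c$. By \eqref{eq:small}, we have $n_j=s$ on $C_1$ for some $j\in T$ and $s\in S$. By Lemma~\ref{lem:support} again, $C_1$ is the closure of the projection of a $d$-component $C_2$ of $\xi_{[r]}$. If $|T|\ge2$, then $([r],C_2,T\setminus\{j\})$ is a flag of value $c-s$. This contradicts the choice of $c$.

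Hence $|T|=1$. Then $I=\{r\}$, $c=s$, $C=\{s\}$ and $d=0$. We have
\[
\xi_{\{r\}}(p)=\frac1{(r-1)!}\,\xi\Bigl(\sum_{m,n\ge1}m^{r-1}p(n)q^{mn}\Bigr),
\]
because the lower powers of $m$ in $\binom{m-1}{r-1}$ contribute elements of $L_{r-1}$. By Lemma~\ref{lem:parity}, this form is invariant up to sign under $n\mapsto-n$. So $\{-s\}$ is also a $0$-component of $\xi_{\{r\}}$, and there is a flag of value $-s<c$. This is again a contradiction.
\end{proof}

\subsection{Generators for the quasimodular forms}\label{sec:quasimodular}

Put $\Pi(n):=\prod_{s\in S}(n^2-s^2)$. Let $\cB\subset\cQ$ be the subalgebra generated by the $E[p]$ with $p$ odd and divisible by $\Pi$. Since $P$ divides $\Pi$, we have $\cB\subset\Zq(\Z_{\ge a})$.

Choose an odd polynomial $p_0$ equal to $1$ on $S$, and let $e:=\hat p_0$. Then $e\equiv x\pmod{x^aR}$. Define $A_i$ by
\[
A(u)=\sum_{i\ge0}A_iu^i:=\prod_{m\ge1}\bigl(1+u\,e(q^m)\bigr).
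\]
The functions $\hat p$ with $p$ odd form the non-unital algebra generated by $t/(1-t)^2$, because the $k$th power of this function corresponds to the odd polynomial $\binom{n+k-1}{2k-1}$. Therefore
\[
\log\bigl(1+u\,e(t)\bigr)=\sum_{n\ge1}p_u(n)t^n,
\]
where $p_u$ is a power series in $u$ whose coefficients are odd polynomials. It follows that $\log A(u)=E[p_u]$ and $A_i\in\cQ$. Since $1+ux=(1-(1-u)t)/(1-t)$, we also have
\begin{equation}\label{eq:pu}
p_u(n)=\frac{1-(1-u)^n}{n}\qquad(n\in S).
\end{equation}

\begin{proposition}\label{prop:QM}
The $\cB$-module $\cQ$ is generated by the products $A_iA_jA_k$. If $a\le5$, it is generated by the products $A_iA_j$. Moreover, $\Delta^N\cQ\subset\cB$ for some $N\ge0$.
\end{proposition}

These assertions can be checked after tensoring with $\C$. In this subsection we therefore regard $\cQ$ and $\cB$ as $\C$-algebras.

\begin{lemma}\label{lem:finite}
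The $\cB$-module $\cQ$ is finitely generated.
\end{lemma}

\begin{proof}
For $j\ge1$, the element $E[n^{2j+1}\Pi]$ of $\cB$ lies in $\C[E_4,E_6]$. Its part of highest weight is a nonzero multiple of $E_{2j+2a}$. Suppose that all these $E_{2j+2a}$ vanish at a point $(E_4,E_6)\in\C^2$. At that point $\wp-X^{-2}$ is a polynomial without constant term. Comparing degrees in \eqref{eq:ode} shows that it is zero, so the point is the origin.

Thus the $E_{2j+2a}$ generate an ideal of $\C[E_4,E_6]$ that contains all forms of sufficiently large weight. By induction on the weight, $\C[E_4,E_6]$ is a finite module over its intersection with $\cB$. Finally, $\cB$ contains $E[n\Pi]\in\C^\times E_2+\C[E_4,E_6]$.
\end{proof}

By Lemma~\ref{lem:finite}, every maximal ideal of $\cB$ has the form $\mathfrak m_\chi:=\cB\cap\ker\chi$ for a homomorphism $\chi\colon\cQ\to\C$, and the algebra $\cR_\chi:=\cQ/\mathfrak m_\chi\cQ$ has finite dimension.

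\begin{lemma}\label{lem:fibre}
Suppose that $\cR_\chi\ne\C$. Then $\chi(\Delta)=0$. Furthermore, there are an integer $s\ge1$ and an element $Q\in\cR_\chi$ such that $\cR_\chi=\C[Q]$, such that $Q^j=0$ whenever $js\ge a$, and such that
\begin{equation}\label{eq:fibre}
E[p]=\chi(E[p])+s\sum_{j\ge1}p(js)\frac{Q^j}{1-Q^j}
\end{equation}
holds in $\cR_\chi$ for every odd polynomial $p$.
\end{lemma}

\begin{proof}
We work in $\cR=\cR_\chi$. The linear map $p\mapsto E[p]-\chi(E[p])$ on odd polynomials kills those that vanish on $S$. So it has the form $p\mapsto\sum_{n\in S}c_np(n)$ with $c_n\in\cR$. The $c_n$ generate the algebra $\cR$, so they are not all zero. By \eqref{eq:z},
\begin{equation}\label{eq:entire}
\fz-\chi(\fz)=-2\sum_{n\in S}c_n\sinh(nX).
\end{equation}

Let $\chi'\colon\cR\to\C$ be any homomorphism. By \eqref{eq:entire}, the functions $\chi'(\fz)$ and $\chi(\fz)$ have the same poles. Hence $\chi'(\wp)=\chi(\wp)$, and $\chi'(\fz)-\chi(\fz)$ is a multiple of $X$. It follows that $\chi'(c_n)=0$ for all $n$, so $\chi'=\chi$. Thus $\cR$ is local, and its maximal ideal is nilpotent.

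By \eqref{eq:entire}, the difference $Y:=\wp-\chi(\wp)$ is a nonzero Laurent polynomial in $\exp X$ with coefficients in $\cR$. The second equation of \eqref{eq:ode} shows that
\[
12\chi(\wp)Y=Y''-6Y^2+\text{constant}.
\]
Apply a linear form $\cR\to\C$ that does not kill $Y$. We find that $\chi(\wp)$ is a rational function of $\exp X$. Its group of poles is therefore $(2\pi i/s)\Z$ for an integer $s\ge1$. This means that $\chi(E_4)=s^4$ and $\chi(E_6)=s^6$, so $\chi(\Delta)=0$.

The map $(\kappa,Q)\mapsto(\kappa^4E_4(Q),\kappa^6E_6(Q))$ has Jacobian $-3456s^9\ne0$ at $(s,0)$. Hence there are $\kappa,Q\in\cR$, with $\kappa-s$ and $Q$ nilpotent, such that $E_k=\kappa^kE_k(Q)$ in $\cR$ for $k=4,6$. The same then holds for all even $k\ge4$. Consequently
\[
\fz(X)=\frac\kappa2\coth\frac{\kappa X}2-2\kappa\sum_{j\ge1}\frac{Q^j}{1-Q^j}\sinh(j\kappa X)+\gamma X
\]
for some $\gamma\in\cR$, and the sum is finite. Comparing with \eqref{eq:entire}, we see that the $\cR$-valued series
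\[
\frac\kappa2\coth\frac{\kappa X}2-\frac s2\coth\frac{sX}2
\]
has infinite radius of convergence. Modulo $(\kappa-s)^2$, it is $\kappa-s$ times a complex series of radius $2\pi/s$. Hence $\kappa-s\in(\kappa-s)^2\cR$, and so $\kappa=s$.

Now compare the coefficients of the linearly independent functions $X$ and $\sinh(nX)$ in \eqref{eq:entire}. We get $c_{js}=sQ^j/(1-Q^j)$ for $js<a$, and the other $c_n$ vanish. We also get $Q^j=0$ for $js\ge a$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:QM}]
By Lemma~\ref{lem:finite} and Nakayama's lemma, the first two assertions follow once we show that the given products span each $\cR_\chi$ over $\C$. Since $A_0=1$, we may assume that $\cR_\chi\ne\C$. Put $v=(1-u)^s$. By \eqref{eq:pu}, \eqref{eq:fibre} and Euler's identity, we have in $\cR_\chi[[u]]$
\[
\frac{A(u)}{\chi(A(u))}=\exp\Bigl(\sum_{j\ge1}\frac{1-v^j}{j}\frac{Q^j}{1-Q^j}\Bigr)
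=\prod_{m\ge1}\frac1{1-Q^m}\ \sum_{n\ge0}\frac{(-v)^nQ^{n(n+1)/2}}{(1-Q)\cdots(1-Q^n)}.
\]
The series $\chi(A(u))$ is a unit of $\C[[u]]$, and the powers of $v$ are linearly independent over $\C$. So for each $n\ge0$, the span of the $A_i$ in $\cR_\chi$ contains $Q^{n(n+1)/2}$ times a unit.

By Gauss's theorem, every integer $j\ge0$ is a sum of three triangular numbers. The span of the $A_iA_jA_k$ therefore contains a unit multiple of every power of $Q$, and so it equals $\C[Q]=\cR_\chi$. If $a\le5$, then $Q^5=0$. In this case two factors suffice, because each of $0,1,2,3,4$ is a sum of two triangular numbers.

For the last assertion, consider the ideal $\mathfrak c:=\{\phi\in\cQ\mid\phi\cQ\subset\cB\}$ of $\cQ$. If $\chi(\Delta)\ne0$, then $\cQ=\cB+\mathfrak m_\chi\cQ$ by Lemma~\ref{lem:fibre}. Nakayama's lemma, applied to $\cQ/\cB$, then gives an element of $\mathfrak c$ on which $\chi$ does not vanish. Thus $\Delta$ vanishes on the zero set of $\mathfrak c$, and the Nullstellensatz gives $\Delta^N\in\mathfrak c$ for some $N$.
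\end{proof}

\subsection{Completion of the proof}

We return to rational coefficients.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $L_r=W_r+L_1L_{r-1}$ for $r\ge1$. This is clear for $r=1$. For $r\ge2$ and $0<i<r$, induction and \eqref{eq:stuffle} give
\[
L_iL_{r-i}\subset W_iW_{r-i}+L_1L_{r-1}\subset W_r+L_1L_{r-1},
\]
and Theorem~\ref{thm:products} completes the step. Every polynomial agrees on $S$ with an odd polynomial, so $L_1\subset\cQ+\Zq(\Z_{\ge a})$. Since $L_0=W_0=\Q$, we obtain
\begin{equation}\label{eq:step}
L_r\subset W_r+\bigl(\cQ+\Zq(\Z_{\ge a})\bigr)L_{r-1}\qquad(r\ge0).
\end{equation}

By \eqref{eq:step}, \eqref{eq:module} and induction on $r$, we have $\Zq\subset\cQ\cdot\Zq(\{1\}\cup\Z_{\ge a})$. Part (iii) now follows from $\Delta^N\cQ\subset\cB\subset\Zq(\Z_{\ge a})$ and \eqref{eq:module}.

For (i) let $\beta=3$, and for (ii) let $\beta=2$. Put $V:=\Zq([\beta]\cup\Z_{\ge a})$. We prove that $\cQ L_r\subset V$ by induction on $r$, starting from $L_{-1}=0$. Assume that $\cQ L_{r-1}\subset V$. By \eqref{eq:step} and \eqref{eq:module},
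\begin{equation}\label{eq:reduce}
\phi L_r\subset\phi W_r+V\qquad(\phi\in\cQ).
\end{equation}

For $\nu\in\Z_{\ge0}^\beta$, write $A_\nu:=A_{\nu_1}\cdots A_{\nu_\beta}$. We claim that $A_\nu L_r\subset V$, and we argue by a second induction, on $|\nu|=\sum_i\nu_i$. Put
\[
H:=\prod_{i=1}^\beta(1+u_ie)\in R[u_1,\dots,u_\beta],
\]
and let $h_1,\dots,h_r\in\Q x+x^aR$. As power series in $u_1,\dots,u_\beta$, we have
\begin{equation}\label{eq:twist}
A(u_1)\cdots A(u_\beta)\,Z\Bigl(\frac{h_1}H,\dots,\frac{h_r}H\Bigr)
=\sum_{0<m_1<\cdots<m_r}\ \prod_{j=1}^rh_j(q^{m_j})\prod_{\substack{m\ge1\\ m\ne m_1,\dots,m_r}}H(q^m).
\end{equation}
Each coefficient on the right is a finite combination of nested sums whose arguments are among the $h_j$ and $e,\dots,e^\beta$. Since $e^i\equiv x^i\pmod{x^aR}$, it lies in $V$. On the left, each $h_j/H$ lies in $xR[[u_1,\dots,u_\beta]]$ and has constant term $h_j$. So the coefficient of $u^\nu$ belongs to
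\[
A_\nu Z(h_1,\dots,h_r)+\sum_{|\nu'|<|\nu|}A_{\nu'}L_r.
\]
By the second induction hypothesis, $A_\nu Z(h_1,\dots,h_r)\in V$. Hence $A_\nu W_r\subset V$, and \eqref{eq:reduce} proves the claim.

Finally, Proposition~\ref{prop:QM} and \eqref{eq:module} give
\[
\cQ L_r=\sum_\nu\cB A_\nu L_r\subset\cB V\subset V.
\]
As $\Zq=\bigcup_rL_r$, this proves (i) and (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $k=3$ the equality follows from Theorem~\ref{thm:main}(ii) with $a=4$. For $k\ge4$ it follows from (i) with $a=k+1$.

For the converse, note that
\[
\zeta_q^{\SZ}(1)=q+2q^2+O(q^3),\qquad \zeta_q^{\SZ}(2)=q^2+O(q^3),
\]
while every other SZ value with a nonempty index of positive entries is $O(q^3)$. Modulo $q^3$, the space $\Zq$ therefore has dimension $3$. For $k=1,2$, the space $\Zq(\Z_{\ge1}\setminus\{k\})$ has dimension $2$ modulo $q^3$.

Lastly, list the SZ values as $\phi_1,\phi_2,\dots$. Theorem~\ref{thm:main}(i) lets us choose integers $a_i\le b_i$ successively, with $a_{i+1}>ib_i$, such that $\phi_i\in\Zq(\{1,2,3\}\cup\{a_i,\dots,b_i\})$. The union $K$ of these sets has lower density zero, and $\Zq(K)=\Zq$.
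\end{proof}

\end{document}
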